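# Power-Controlled Feedback Is Optimal: Exact Error Exponents for Gaussian Channels with Active Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver can encode its feedback, but the feedback link is itself noisy and power-limited. Kim, Lapidoth and Weissman bounded the best error exponent for sending one bit over such a pair of Gaussian channels, and its value has remained open. We determine it under both of their power constraints.

Let $P$ and $F$ be the forward and feedback signal-to-noise ratios. With expected power constraints on both links, the exponent for $M$ messages is $\frac{M}{M-1}(P+F)$. With an almost-sure constraint on the feedback link, it is $P/2+2F$ for two messages, and the value of a finite-dimensional optimization for every $M$. In the latter model we also find the reliability function at positive rates: above the critical rate, and for $F$ below an explicit threshold, it equals the sphere-packing exponent plus $2F$. Finally, we find the exact exponent region of every strongly connected Gaussian network with fixed message sets, in closed form for the two-way channel.

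## I. Introduction

Noiseless feedback makes the error probability of a Gaussian channel fall faster than exponentially under an expected power constraint [4]. Noise in the feedback link restores exponential decay, and the question becomes the value of the exponent. Bounds are known for uncoded feedback [5]–[7], and interactive schemes are known at positive rates [8].

For *active* feedback, where the receiver may encode what it returns, Kim, Lapidoth and Weissman [2] studied the transmission of one bit. With expected power constraints on both links, they proved that the best exponent $E$ satisfies
$$2P+2F\le E\le\big(\sqrt{P+1}+\sqrt P\big)^2+\big(\sqrt{F+1}+\sqrt F\big)^2,$$
along with a refinement of the upper bound. With an almost-sure constraint on the feedback link, their bounds are
$$P/2+2F\le E\le P/2+2\sqrt{F(F+1)}.$$
Palacio-Baus and Devroye [3] extended the first lower bound to $M$ messages and gave achievable regions for the two-way channel. They note that the exact exponent is open. In this paper we close both gaps and solve the two-way problem under expected power constraints.

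Our starting point is the *power-controlled feedback* of Aggarwal and Sabharwal [1], developed for the diversity-multiplexing tradeoff of fading channels. The usual state is signalled by silence, and a rare state is signalled with very large power. The rare state is then delivered reliably at little average cost. Related high-power retransmissions for the Gaussian channel appear in [2], [5], [9], [16].

This principle suggests both the protocols and the converse. A node that sees something unusual can report it almost for free, so the errors that remain are those in which every node able to report sees an ordinary run of the code. For the same reason, a converse must keep such nodes on ordinary runs, since the power constraint says nothing about their behavior elsewhere. We therefore run independent copies of the system and *splice* them, giving each node the observations of its own copy.

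Pairing a typical forward output for one message with a typical feedback output for another is already the basis of [2, Sec. 6]. It is also reminiscent of zero-rate distributed detection [10]. In [2], the likelihood of the pair is bounded by the Cauchy–Schwarz inequality, which loses in the exponent. Our new step is to generate the copies causally on one probability space. The cross terms between signals and noise then form a martingale and contribute only $O(\sqrt n)$.

Section II gives the model and two lemmas. Section III treats the expected feedback constraint. Sections IV and V treat the almost-sure constraint, for fixed $M$ and at positive rates. Section VI gives numerical values, Section VII extends the results to networks, and Section VIII concludes.

## II. Preliminaries

### A. Two-way Channel Model

We use the model of [2], with noise variances normalized to one. The transmitter $\mathsf T$ has a message $W$, uniform on $\{1,\dots,M\}$ with $M\ge2$. For $k=1,\dots,n$,
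$$\mathsf T\to\mathsf R:\ Y_k=X_k+N_k,\qquad \mathsf R\to\mathsf T:\ Z_k=U_k+V_k .$$
The noises are independent standard normal variables, independent of $W$. A code consists of measurable maps $X_k=f_k(W,Z^{k-1})$ and $U_k=g_k(Y^k)$, and a decoder $\widehat W(Y)$. We write $X=f(W,Z)$ and $U=g(Y)$ for the whole vectors, and $p_e=\Pr(\widehat W\ne W)$.

The forward link always satisfies $\mathbb E\|X\|^2\le nP$. The feedback link satisfies one of two constraints:

- **EXP:** $\mathbb E\|U\|^2\le nF$.
- **AS:** $\|g(y)\|^2\le nF$ for every $y$.

Expectations are over the message and the noise, and $P,F>0$.

### B. Error Exponents

Let $p^{\rm EXP}(n,M)$ and $p^{\rm AS}(n,M)$ be the infima of $p_e$. The limits of $-\frac1n\ln p$ for fixed $M$ are denoted $E^{\rm EXP}_M$ and $E^{\rm AS}_M$. For $M=\lceil e^{nR}\rceil$ we write $E^{\rm AS}(R)$. Upper bounds refer to the upper limit and lower bounds to the lower limit, so an equality includes existence of the limit. Throughout, $\kappa=M/(M-1)$.

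Our constructions may exceed the blocklength and the expected energies by $o(n)$. To remove the excess, run the construction with parameter $\lfloor(1-\epsilon)n\rfloor$, pad with silence, and let $\epsilon\to0$. All the exponents we obtain are continuous in the rate.

We use two standard facts. Any vectors $\psi_1,\dots,\psi_M$ satisfy the Plotkin bound
$$\frac12\sum_{i\ne j}\|\psi_i-\psi_j\|^2=M\sum_j\|\psi_j\|^2-\Big\|\sum_j\psi_j\Big\|^2\le M\sum_j\|\psi_j\|^2,\tag{1}$$
where the first sum is over ordered pairs. A standard Gaussian vector $G$ of dimension $o(n)$ satisfies, uniformly for bounded $t$,
$$\Pr(\|G\|\ge t\sqrt n)\le\exp\big(-n(t^+)^2/2+o(n)\big).\tag{2}$$

### C. Power-controlled Signalling

The following lemma is the form in which we use the idea of [1].

**Lemma 1.** *Fix $K>0$ and let $M\le e^{Kn}$. An index in $\{0,1,\dots,M\}$ can be sent in $n'=\lceil n/\ln n\rceil$ channel uses so that:*

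1. *index $0$ uses no energy;*
2. *every index uses energy at most polynomial in $n$;*
3. *every index is decoded wrongly with probability at most $2n'e^{-n^2/8}$.*

*Proof.* Let $q=\lceil n^K\rceil+1$, so that $q^{n'}>M$. Send $n$ times each base-$q$ digit of the index, and decode by rounding. The energy is at most $n'n^2q^2$. An error requires a noise sample of magnitude at least $n/2$. ∎

Call an event *rare* if its probability is at most $e^{-c\sqrt n}$ for some $c>0$ and all large $n$. If a nonzero index is sent only on a rare event, its expected energy tends to zero. Its decoding errors affect no finite exponent. We therefore treat such transmissions as error-free.

### D. Splicing

Fix a code and a number $v>0$. A *causal experiment* is a probability space with measure $Q$ and filtration $\mathcal G_0\subset\mathcal H_1\subset\mathcal G_1\subset\dots\subset\mathcal H_n\subset\mathcal G_n$. It carries a uniform, $\mathcal G_0$-measurable message $W$ and sequences
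$$Y_k=A_k+\sqrt v\,\tilde N_k,\qquad Z_k=B_k+\tilde V_k,$$
with the following properties.

- $A_k$ is $\mathcal G_{k-1}$-measurable. $\tilde N_k$ is standard normal, $\mathcal H_k$-measurable and independent of $\mathcal G_{k-1}$.
- $B_k$ is $\mathcal H_k$-measurable. $\tilde V_k$ is standard normal, $\mathcal G_k$-measurable and independent of $\mathcal H_k$.

The *mismatch* between the experiment and the code is
$$\Delta=\frac{\|A-f(W,Z)\|^2+\|B-g(Y)\|^2}{2n}.$$

**Lemma 2.** *If $Q(\widehat W(Y)\ne W,\ \Delta\le t)\ge\gamma>0$, then*
$$p_e\ge\frac\gamma2\exp\Big(-n\Big[t+\frac{v-1-\ln v}2\Big]-\sigma\sqrt{2n/\gamma}\Big),$$
*where $\sigma^2=2t\max(v,1)+(v-1)^2/2$.*

*Proof.* Put $a_k=A_k-f_k(W,Z^{k-1})$ and $b_k=B_k-g_k(Y^k)$. With $\varphi$ the standard normal density, let
$$\Lambda=\prod_{k=1}^n\frac{\sqrt v\,\varphi(a_k+\sqrt v\tilde N_k)}{\varphi(\tilde N_k)}\cdot\frac{\varphi(b_k+\tilde V_k)}{\varphi(\tilde V_k)}.$$
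Each factor has conditional mean one given the preceding $\sigma$-field. Under the measure $\Lambda\,dQ$, the message is still uniform. Moreover, $Y_k-f_k$ is standard normal given $\mathcal G_{k-1}$, and $Z_k-g_k$ is standard normal given $\mathcal H_k$. Thus $(W,Y,Z)$ has its law in the real system, and
$$p_e=\mathbb E_Q\big[\Lambda\,\mathbf 1\{\widehat W(Y)\ne W\}\big].$$

Expanding the squares gives $-\ln\Lambda=n\Delta+\frac n2(v-1-\ln v)+S$, where
$$S=\sum_k\Big(\sqrt v\,a_k\tilde N_k+b_k\tilde V_k+\frac{v-1}2(\tilde N_k^2-1)\Big).$$
In the list $a_1,b_1,a_2,b_2,\dots$, replace an entry by zero if the sum of squares up to and including it exceeds $2nt$. Let $S'$ be the resulting sum. Then $S'=S$ on $\{\Delta\le t\}$.

Each truncated coefficient is bounded and is determined before the noise that it multiplies. Since also $\mathbb E[\tilde N_k(\tilde N_k^2-1)]=0$, the terms of $S'$ are centered and orthogonal. Hence $\mathbb E_QS'^2\le n\sigma^2$, and Chebyshev's inequality gives $Q(S'>\sigma\sqrt{2n/\gamma})\le\gamma/2$. Remove this event from the event in the hypothesis, and integrate $\Lambda$ over what remains. ∎

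We build all our experiments from *copies*. For each message $j$, run the system with $W=j$ and with its own independent noise. This gives vectors $X^{(j)},Y^{(j)},U^{(j)},Z^{(j)}$ with
$$f(j,Z^{(j)})=X^{(j)},\qquad g(Y^{(j)})=U^{(j)}.\tag{3}$$
The message $W$ and any auxiliary index are independent of the copies and generate $\mathcal G_0$. The field $\mathcal H_k$ adds the time-$k$ forward noises of all copies, together with one fresh noise sample when needed. The field $\mathcal G_k$ adds the time-$k$ feedback noises. Thus $X^{(j)}_k$ is $\mathcal G_{k-1}$-measurable and $U^{(j)}_k$ is $\mathcal H_k$-measurable. Unless stated otherwise, $v=1$.

### E. Summary of Results

| Case | Exact result | Previously known |
|---|---|---|
| EXP, $\ln M=o(n)$ | $\kappa(P+F)$ | Achievability for fixed $M$ [2], [3] |
| AS, $M=2$ | $P/2+2F$ | Achievability [2] |
| AS, any fixed $M$ | Theorem 2 | Bounds for $M=2$ [2] |
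| AS, positive rate | $E_{\rm sp}(R)+2F$ in the range of Theorem 3 | A larger upper bound [2, (13)] |
| Networks, expected power | Theorem 4, Corollary 2 | Two-way inner bounds [3] |

## III. EXP: Expected Power Constraint on the Feedback Link

*Example 1 (One bit).* The transmitter sends $\pm\sqrt{nP}$, and the receiver echoes its decision as $\pm\sqrt{nF}$. A node whose observation is far from the expected value triggers a high-power retransmission. An error survives only if the two noises are close to $2\sqrt{nP}$ and $2\sqrt{nF}$ in magnitude. This has exponent $2P+2F$. On that event the two nodes see ordinary runs for different messages. ∎

Every code has such an event, however it uses interaction.

**Theorem 1.** *If $M=M_n\ge2$ and $\ln M=o(n)$, then*
$$-\frac1n\ln p^{\rm EXP}(n,M)=\frac{M}{M-1}(P+F)+o(1).$$
*In particular, $E_2^{\rm EXP}=2P+2F$.*

### A. Converse

Let $(W,W')$ be a uniformly chosen ordered pair of distinct messages. Set
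$$Y=Y^{(W')},\qquad Z=Z^{(W)}.$$
This is a causal experiment with $A=X^{(W')}$ and $B=U^{(W)}$. By (3),
$$\Delta=\frac1{2n}\Big(\|X^{(W')}-X^{(W)}\|^2+\|U^{(W)}-U^{(W')}\|^2\Big).$$
Apply (1) to $\psi_j=(X^{(j)},U^{(j)})$ and take expectations. The power constraints give $\mathbb E_Q\Delta\le\kappa(P+F)$.

Fix $\epsilon>0$. By Markov's inequality, $\Delta\le(1+\epsilon)\kappa(P+F)$ with probability at least $2\gamma:=\epsilon/(1+\epsilon)$. The decoder outputs $W'$, which differs from $W$, with probability $1-p_e$. So either $p_e>\gamma$, or Lemma 2 applies with this $\gamma$. In both cases
$$p_e\ge\exp\big(-n(1+\epsilon)\kappa(P+F)-O(\sqrt n)\big),$$
uniformly over codes and over $M$. Let $\epsilon\to0$. ∎

### B. Protocol

For fixed $M$, this half is due to [2], [3]. We give a short proof that covers growing $M$.

There are unit vectors $s_1,\dots,s_M$ in dimension $d=o(n)$ whose minimum distance $D$ satisfies $D^2/2\ge\kappa-o(1)$. For $M\le\sqrt n$, take a regular simplex. Otherwise take normalized random sign vectors with $d=\lceil\sqrt{n\ln M}\rceil$. By Hoeffding's inequality and the union bound, with positive probability all their inner products are at most $2\sqrt{(\ln M)/d}=o(1)$.

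Fix $0<\delta<\sqrt P/2$.

**Phase 1:** $\mathsf T$ sends $\sqrt{nP}s_W$, and $\mathsf R$ finds the index $I$ of the nearest codeword. The receiver is *satisfied* if its observation is within $\delta\sqrt n$ of $\sqrt{nP}s_I$.

**Phase 2:** $\mathsf R$ sends $\sqrt{nF}s_I$. Using Lemma 1, it then sends a flag, which is $0$ if it is satisfied and $1$ otherwise. The transmitter is *satisfied* if the flag is $0$ and its observation is within $\delta\sqrt n$ of $\sqrt{nF}s_W$.

**Phase 3:** Using Lemma 1, $\mathsf T$ sends $0$ if it is satisfied and $W$ otherwise. The receiver outputs this index if it is nonzero, and outputs $I$ otherwise.

Let $N$ and $V$ be the $d$-dimensional noises of Phases 1 and 2. If both have norm at most $\delta\sqrt n$, then $I=W$ and both nodes are satisfied. By (2), nonzero indices are therefore rare, and the power constraints hold.

An error requires $I\ne W$ with both nodes satisfied. This forces
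$$\|N\|\ge\sqrt n(\sqrt P D-\delta),\qquad\|V\|\ge\sqrt n(\sqrt F D-\delta).$$
These events are independent. By (2), the exponent is at least $\kappa(P+F)-O(\delta)-o(1)$. Letting $\delta\to0$ completes the proof of Theorem 1. ∎

## IV. AS: Almost-Sure Power Constraint on the Feedback Link

*Example 2 (No flag from the receiver).* Under AS, the receiver cannot afford a high-power flag. In Example 1, an error now occurs when the forward noise reaches the decision boundary and the feedback noise reverses the echo. This has exponent $P/2+2F$. With more messages, the receiver must divide its energy between naming its decision and reporting doubt. ∎

The following geometric problem describes that choice. A *configuration* is a family of vectors $x_j,u_j\in\mathbb R^{M+1}$, $1\le j\le M$, with $\frac1M\sum_j\|x_j\|^2\le P$ and $\|u_j\|^2\le F$ for all $j$. For $y,u\in\mathbb R^{M+1}$, put
$$d_j(y,u)=\tfrac12\|y-x_j\|^2+\tfrac12\|u-u_j\|^2,$$
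and define
$$\alpha=\min_{i\ne j}d_j(x_i,u_i),\qquad \beta=\min_y\ \max_{i,\ \|u\|^2\le F}\ \min_{j\ne i}d_j(y,u).$$
The quantity $\alpha$ is the cost of an error in which the receiver sees an ordinary run. In $\beta$, the receiver sees an arbitrary $y$ and responds with its best decision $i$ and feedback $u$.

**Theorem 2.** *For every $M\ge2$,*
$$E^{\rm AS}_M=\max_{\text{configurations}}\min(\alpha,\beta).$$

The proof is in Appendix A.

**Corollary 1.** *We have $E^{\rm AS}_M\le\kappa P/4+2F$. Equality holds if $M=2$, and for any $M$ if $F\le3\kappa P/8$. In particular, $E_2^{\rm AS}=P/2+2F$ for all $P$ and $F$.*

*Proof.* By (1), some two of the $x_j$ are at squared distance at most $2\kappa P$. Let $y$ be their midpoint. Whatever $i$ is chosen, one of the two has an index $j\ne i$, and $d_j(y,u)\le\kappa P/4+2F$. This bounds $\beta$.

For the lower bounds, let the $x_j$ be a regular simplex of radius $\sqrt P$. Given $y$, let $i$ index the nearest vertex. Then $\frac12\|y-x_j\|^2\ge\kappa P/4$ for all $j\ne i$.

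For $M=2$, take $u_1=-u_2$ of norm $\sqrt F$, and respond with $u=u_i$. Then $\alpha=2P+2F$ and $\beta\ge P/2+2F$.

For general $M$, take all $u_j$ equal to one vector of norm $\sqrt F$, and respond with its negative. Then $\alpha=\kappa P$ and $\beta\ge\kappa P/4+2F$. The condition $F\le3\kappa P/8$ gives $\alpha\ge\kappa P/4+2F$. ∎

## V. AS at Positive Rates: The Reliability Function

Let $C=\frac12\ln(1+P)$. Shannon's sphere-packing exponent and critical rate [11] can be written as
$$E_{\rm sp}(R)=\min\Big\{\frac{(1-\theta)^2P}2+\frac{v-1-\ln v}2:\ \theta\ge0,\ v>0,\ \frac12\ln\Big(1+\frac{\theta^2P}v\Big)\le R\Big\},\tag{4}$$
$$R_{\rm cr}=\frac12\ln\Big(\frac12+\frac P4+\frac12\sqrt{1+\frac{P^2}4}\Big).$$
For $R_{\rm cr}\le R<C$, the function $E_{\rm sp}$ is the reliability function without feedback. Define also
$$E_{\rm d}(R)=P-\sqrt{P(1+P)(1-e^{-2R})}.$$

**Theorem 3.** *For all $0<R<C$ and $F>0$,*
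$$E^{\rm AS}(R)\le E_{\rm sp}(R)+2F.$$
*Equality holds if $R_{\rm cr}\le R<C$ and $2F\le E_{\rm d}(R)-E_{\rm sp}(R)$. In particular, it holds for $R_{\rm cr}\le R\le C-2F$.*

### A. Converse

We combine splicing with the auxiliary-channel argument of Haroutunian [12]. By continuity, it suffices to consider $(\theta,v)$ that satisfy the rate constraint in (4) strictly. Choose $\epsilon>0$ such that
$$C':=\tfrac12\ln\big(1+\theta^2(P+\epsilon)/v\big)<R.$$
With fresh noise $\tilde N$, set
$$Y=\theta X^{(W)}+\sqrt v\,\tilde N,\qquad Z=Z^{(W)}.$$

By Markov's inequality, the event $\mathcal E=\{\|X^{(W)}\|^2\le n(P+\epsilon)\}$ has probability at least $\gamma_1=\epsilon/(P+\epsilon)$. Condition on $\mathcal E$. No message then has probability above $1/(M\gamma_1)$, so the entropy of $W$ is at least $\ln M+\ln\gamma_1$. The noise $\tilde N$ remains independent of $(W,X^{(W)})$, so the mutual information between $W$ and $Y$ is at most $nC'$. Fano's inequality gives
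$$Q(\widehat W\ne W\mid\mathcal E)\ge1-C'/R-o(1).$$

Both $U^{(W)}$ and $g(Y)$ have energy at most $nF$. Hence on $\mathcal E$,
$$\Delta\le(1-\theta)^2(P+\epsilon)/2+2F.$$
Apply Lemma 2, let $\epsilon\to0$, and optimize over $(\theta,v)$. ∎

### B. Protocol

We need a code without feedback that also detects its own errors. The next lemma is a spherical-code version of Forney's decision-feedback argument [13], with the output restricted in the spirit of Telatar and Gallager [14]. It is proved in Appendix B.

**Lemma 3.** *Let $R_{\rm cr}\le R<C$ and $\eta>0$. For large $n$ and $2\le M\le\lceil e^{nR}\rceil$, there are $M$ codewords of energy $nP$ and a set $\mathcal A\subset\mathbb R^n$ with the following properties. The event $\{Y\notin\mathcal A\}$ is rare, and the index $I$ of the nearest codeword satisfies*
$$\Pr(I\ne W)\le e^{-n(E_{\rm sp}(R)-\eta)},\qquad\Pr(I\ne W,\ Y\in\mathcal A)\le e^{-n(E_{\rm d}(R)-\eta)}.$$
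*Moreover, $E_{\rm d}(R)\ge E_{\rm sp}(R)+C-R$.*

Fix $0<\delta<1$.

**Phase 1:** $\mathsf T$ sends its codeword from Lemma 3.

**Phase 2:** $\mathsf R$ sends the single symbol $+\sqrt{nF}$ if $Y\in\mathcal A$, and $-\sqrt{nF}$ otherwise.

**Phase 3:** Using Lemma 1, $\mathsf T$ sends $0$ if it received at least $(1-\delta)\sqrt{nF}$, and $W$ otherwise. The receiver outputs this index if it is nonzero, and outputs $I$ otherwise.

Retransmission is rare, so the power constraints hold. An error requires $I\ne W$. In addition, either $Y\in\mathcal A$ or the feedback noise is at least $(2-\delta)\sqrt{nF}$. Up to the negligible errors of Lemma 1,
$$p_e\le e^{-n(E_{\rm d}(R)-\eta)}+e^{-n(E_{\rm sp}(R)-\eta)}\,e^{-n(2-\delta)^2F/2}.$$
Thus $E^{\rm AS}(R)\ge\min\{E_{\rm d}(R),\,E_{\rm sp}(R)+2F\}$. Together with the last claim of Lemma 3, this proves Theorem 3. ∎

## VI. Numerical Results

The table compares the exact one-bit exponents with the closed-form upper bounds of [2] quoted in Section I.

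| $P=F$ | EXP, exact | EXP, bound of [2] | AS, exact | AS, bound of [2] |
|---|---|---|---|---|
| 0.1 | 0.4 | 3.73 | 0.25 | 0.71 |
| 1 | 4 | 11.66 | 2.5 | 3.33 |
| 10 | 40 | 83.95 | 25 | 25.98 |

For a positive rate, take $P=10$ and $R=0.9$ nats. Here $R_{\rm cr}\approx0.857$, $C\approx1.199$, $E_{\rm sp}\approx0.112$ and $E_{\rm d}\approx0.418$. Theorem 3 is exact for $F\le0.153$. A feedback link with $F=0.15$, about 18 dB weaker than the forward link, raises the optimal exponent from $0.112$ to $0.412$. The upper bound of [2, (13)] at this point is $0.942$.

## VII. Extension to Multiuser Networks

### A. Network Model

There are $L$ nodes. At time $k$, node $l$ observes
$$Y_{l,k}=\sum_{m\ne l}h_{lm}X_{m,k}+N_{l,k},$$
with known real gains and independent standard normal noises. The directed graph of nonzero gains is strongly connected.

Node $l$ has a message $W_l$. The messages are independent and uniform on fixed finite sets, which may be singletons. Let $\mathcal W$ be the product of these sets. The input $X_{l,k}$ is a function of $(W_l,Y_l^{k-1})$, and $\mathbb E\|X_l\|^2\le nP_l$ with $P_l>0$.

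Node $l$ must output a prescribed function $\Phi_l(W_1,\dots,W_L)$. A tuple of positive numbers $(E_l)$ is *achievable* if one sequence of codes gives every node $l$ an error probability at most $e^{-nE_l+o(n)}$. For networks of separate discrete channels, max-flow bounds on such exponents are given in [15].

### B. The Exponent Region

A *belief pattern* $\tau$ assigns to each node $l$ a tuple $\tau_l\in\mathcal W$. Each node knows its own message, so $\tau$ determines the true tuple $w(\tau)$, whose $l$th coordinate is the $l$th coordinate of $\tau_l$. The pattern *misleads* node $l$ if $\Phi_l(\tau_l)\ne\Phi_l(w(\tau))$.

Given Euclidean vectors $x_l(w)$ for all $l$ and $w\in\mathcal W$, define
$$c(\tau)=\frac12\sum_l\Big\|\sum_{m\ne l}h_{lm}\big(x_m(\tau_l)-x_m(\tau_m)\big)\Big\|^2.$$

**Theorem 4.** *The tuple $(E_l)$ is achievable if and only if there are vectors $x_l(w)$ such that, for every $l$,*
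$$\frac1{|\mathcal W|}\sum_w\|x_l(w)\|^2\le P_l,\qquad c(\tau)\ge E_l\ \text{ for every $\tau$ that misleads $l$}.$$

The proof is in Appendix C. The conditions are linear in the Gram matrix of the vectors, so they form a semidefinite program.

**Corollary 2 (Two-way channel).** *Let two nodes with unit gains exchange messages from sets of sizes $M_1,M_2\ge2$. Positive exponents $E_1$ for $W_1$ and $E_2$ for $W_2$ are achievable if and only if*
$$(M_1-1)E_1+(M_2-1)E_2+(M_1-1)(M_2-1)\max(E_1,E_2)\le M_1M_2(P_1+P_2).$$

*Proof.* Put $\psi(w)=(x_1(w),x_2(w))$. Then $c(\tau)=\frac12\|\psi(\tau_1)-\psi(\tau_2)\|^2$. This cost must be at least $E_i$ whenever $\tau_1$ and $\tau_2$ differ in coordinate $i$. Summing over ordered pairs and applying (1) to the $M_1M_2$ vectors proves necessity.

For sufficiency, assume $E_1\ge E_2$. Let $s(w_1)$ and $s'(w)$ be regular simplices of unit vectors, with $M_1$ and $M_1M_2$ vertices. Set
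$$\chi(w)=\big(\sqrt a\,s(w_1),\sqrt b\,s'(w)\big),\qquad a=\frac{M_1-1}{M_1}(E_1-E_2),\qquad b=\frac{M_1M_2-1}{M_1M_2}E_2.$$
Half the squared distance between two distinct such vectors is $E_1$ if the first coordinates differ, and $E_2$ otherwise. The stated inequality is exactly $a+b\le P_1+P_2$. Take $x_l=\sqrt{P_l/(P_1+P_2)}\,\chi$. ∎

For one bit in each direction, both exponents can equal $\frac43(P_1+P_2)$. Dividing the power between two optimal one-way codes gives only $P_1+P_2$. As the message sets grow, the tradeoff disappears: each direction attains $P_1+P_2$, as if the reverse link carried only its feedback.

## VIII. Conclusions

We have determined the error exponents left open in [2], for every fixed number of messages. In each case one transmission, one reply and a rare high-power retransmission are optimal, so further interaction cannot improve the exponent. The same method gives the exponent region of strongly connected Gaussian networks.

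At positive rates our solution is partial. We have not determined the reliability function under EXP, or under AS outside the range of Theorem 3. Our protocols also rely on an expected power constraint at the transmitter, and do not apply under a peak energy constraint there.

## Appendix A: Proof of Theorem 2

Projecting $y$ onto the convex hull of the $x_j$ increases none of the distances $\|y-x_j\|$. Hence $\beta=\min_\lambda b(\lambda)$ over probability vectors $\lambda$, where
$$b(\lambda)=\max_{i,\ \|u\|^2\le F}\ \min_{j\ne i}d_j\Big(\sum_m\lambda_mx_m,\ u\Big).$$
This function is jointly continuous in $\lambda$ and the configuration. So $\alpha$ and $\beta$ are continuous, and all the extrema are attained.

### A. Converse

Consider codes along a sequence of blocklengths with $-\frac1n\ln p_e\to E\in(0,\infty]$. Then $p_e\to0$.

Form the copies. Let $x_j$ be the $j$th column of the positive semidefinite square root of the Gram matrix of the vectors $X^{(j)}/\sqrt n$, with a zero appended. Define $u_j$ in the same way from the $U^{(j)}/\sqrt n$. This gives a random family $\mathcal C_n$ with the same two Gram matrices as the normalized copies.

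Fix $\epsilon>0$, and let $K_\epsilon$ be the compact set of configurations with $P$ replaced by $P+\epsilon$. By Markov's inequality, $\mathcal C_n\in K_\epsilon$ with probability at least $\epsilon/(P+\epsilon)$.

By uniform continuity, $K_\epsilon$ has a finite Borel partition such that every $d_j(x_i,u_i)$ and every $b(\lambda)$ varies by at most $\epsilon$ on each cell. Along a subsequence, one fixed cell contains $\mathcal C_n$ with probability at least some $\gamma>0$. Fix a configuration in that cell, with values $\alpha^*$ and $\beta^*$. The pair $(i,j)$ and the vector $\lambda$ below are chosen from this fixed configuration. They are deterministic, so the experiments are causal.

*First experiment.* Let $(i,j)$ attain $\alpha^*$, and set $Y=Y^{(i)}$, $Z=Z^{(W)}$. Suppose that $W=j$, that $\mathcal C_n$ lies in the cell, and that copy $i$ is decoded correctly. Then there is an error and $\Delta\le\alpha^*+\epsilon$. This event has probability at least $(\gamma-Mp_e)/M$. Lemma 2 gives $E\le\alpha^*+\epsilon$.

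*Second experiment.* Let $\lambda$ attain $\beta^*$. With fresh noise $\tilde N$, set
$$Y=\sum_m\lambda_mX^{(m)}+\tilde N,\qquad Z=Z^{(W)}.$$
Embed the span of $U^{(1)},\dots,U^{(M)},g(Y)$ isometrically in $\mathbb R^{M+1}$ so that $U^{(j)}/\sqrt n$ maps to $u_j$. Let $u$ be the image of $g(Y)/\sqrt n$. The AS constraint gives $\|u\|^2\le F$. If $W=j$, then $\Delta=d_j(\sum_m\lambda_mx_m,u)$, computed in $\mathcal C_n$.

When $\mathcal C_n$ lies in the cell, the definition of $b(\lambda)$ gives an index $j\ne\widehat W(Y)$ for which this quantity is at most $\beta^*+\epsilon$. The smallest such index depends only on the copies and on $\tilde N$. So $W$ equals it with conditional probability $1/M$. Lemma 2, with $\gamma/M$ in place of $\gamma$, gives $E\le\beta^*+\epsilon$.

Therefore $E\le\max_{K_\epsilon}\min(\alpha,\beta)+\epsilon$. Let $\epsilon\to0$, using compactness and continuity.

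### B. Achievability

By continuity, it suffices to treat a configuration with distinct $x_j$. Put $E=\min(\alpha,\beta)$. Let $\delta\in(0,1)$ be less than half the minimum distance between the $x_j$. Let $\mathcal B$ be the ball about the origin of radius $\max_j\|x_j\|+\sqrt{2E}+1$.

Partition $\mathcal B$ into finitely many Borel cells, each lying within distance $\delta$ of a chosen center. Include the $\delta$-balls about $x_1,\dots,x_M$ as cells, and assign labels as follows.

- The ball about $x_i$ has label $(i,u_i)$.
- Any other cell, with center $y$, has a label $(i,u)$ attaining the inner maximum in $\beta$ at $y$.
- The complement of $\mathcal B$ has label $(1,0)$.

For every cell with center $y$ and label $(i,u)$,
$$d_j(y,u)\ge E\quad\text{for all }j\ne i.\tag{5}$$

**Phase 1:** $\mathsf T$ sends $\sqrt n\,x_W$.

**Phase 2:** $\mathsf R$ divides its observation by $\sqrt n$, reads the label $(I,u)$, and sends $\sqrt n\,u$.

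**Phase 3:** Using Lemma 1, $\mathsf T$ sends $0$ if its observation is within $\delta\sqrt n$ of $\sqrt n\,u_W$, and $W$ otherwise. The receiver outputs this index if it is nonzero, and outputs $I$ otherwise.

The feedback energy never exceeds $nF$. There is no retransmission when both noises have norm at most $\delta\sqrt n$, so retransmission is rare.

Let $W=j$. By (2), the normalized observation leaves $\mathcal B$ with probability at most $e^{-nE+o(n)}$. An error through a cell with center $y$ and label $(i,u)$ requires $i\ne j$ and
$$\|N\|\ge\sqrt n(\|y-x_j\|-\delta),\qquad\|V\|\ge\sqrt n(\|u-u_j\|-\delta).$$
By independence, (2) and (5), this event has exponent at least $E-O(\delta)$. The number of cells does not depend on $n$. Sum over cells and let $\delta\to0$. ∎

## Appendix B: Proof of Lemma 3

Draw the codewords independently and uniformly from the sphere of radius $\sqrt{nP}$. We bound the ensemble averages of the three probabilities. By Markov's inequality, some code is within a factor $4$ of all three averages.

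Shannon's random coding theorem [11] states that, for $R_{\rm cr}\le R<C$, the average of $\Pr(I\ne W)$ over this ensemble is at most $e^{-nE_{\rm sp}(R)+o(n)}$.

Put $\rho_R=\sqrt{1-e^{-2R}}$, so that $\rho_C=\sqrt{P/(1+P)}$. Choose $\delta>0$ with $\rho_R+\delta<\rho_C-\delta$. Let $\mathcal A$ be the set of $y$ such that:

1. $\big|\|y\|^2/n-1-P\big|\le\delta$;
2. some codeword makes an angle with $y$ whose cosine is at least $\rho_C-\delta$;
3. every other codeword has cosine at most $\rho_R+\delta$.

Write $\sqrt n\,r$ for the component of $Y$ along the transmitted codeword, and $nv$ for the squared norm of the remainder. These are independent normal and chi-squared variables. By Cramér's theorem, $(r,v)$ satisfies the large deviation upper bound with rate function
$$J(r,v)=\tfrac12(r-\sqrt P)^2+\tfrac12(v-1-\ln v).$$
Each other codeword is independent of $Y$. By the standard spherical cap bound, its cosine is at least $\rho\in[0,1]$ with probability at most $(1-\rho^2)^{(n-1)/2}$.

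The function $J$ vanishes only at $(\sqrt P,1)$, where $r^2+v=1+P$ and the cosine is $\rho_C$. Also, $M(1-(\rho_R+\delta)^2)^{(n-1)/2}$ is exponentially small. Hence $\Pr(Y\notin\mathcal A)$ is exponentially small.

Now suppose that $I\ne W$ and $Y\in\mathcal A$. Then two events occur.

- Condition 1 holds, and the transmitted codeword has cosine at most $\rho_R+\delta$.
- Some other codeword has cosine at least $\rho_C-\delta$.

Given $Y$ and the transmitted codeword, the second event has probability at most $e^{-n(C-R-O(\delta))+o(n)}$.

The first event confines $(r,v)$ to a compact set that shrinks as $\delta\to0$. The resulting bound on its exponent tends to the minimum of $J$ over
$$r=\rho\sqrt{1+P},\qquad v=(1+P)(1-\rho^2),\qquad\rho\le\rho_R.$$
On this curve,
$$J=P-\rho\sqrt{P(1+P)}-C-\tfrac12\ln(1-\rho^2).$$
This expression is convex in $\rho$, with its unconstrained minimum at $\rho_C>\rho_R$. The constrained minimum is therefore at $\rho_R$, and equals $E_{\rm d}(R)-(C-R)$. Adding the two exponents and taking $\delta$ small gives the bound on $\Pr(I\ne W,\ Y\in\mathcal A)$.

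Finally, the minimizing point satisfies $\frac12\ln(1+r^2/v)=R$. It is thus feasible in (4) with $\theta=r/\sqrt P$, and so $E_{\rm sp}(R)\le E_{\rm d}(R)-(C-R)$. ∎

## Appendix C: Proof of Theorem 4

### A. Converse

Take a sequence of codes achieving $(E_l)$. Run an independent copy of the network for each $w\in\mathcal W$. Regard the normalized inputs $X_l^{(w)}/\sqrt n$ as elements of the Hilbert space of square-integrable random vectors. Their Gram matrix has fixed size and bounded entries. Along a subsequence it converges to the Gram matrix of some Euclidean vectors $x_l(w)$, which satisfy the power conditions.

Let $\tau$ mislead node $l$. Give each node $m$ the message $w(\tau)_m$ and the observations $Y_m^{(\tau_m)}$. Its encoder then produces $X_m^{(\tau_m)}$. At each time, the noises in these $L$ observations are independent standard normal variables, independent of the past of all copies.

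The proof of Lemma 2 now applies with $v=1$, with one factor of $\Lambda$ per node and time, and with the messages fixed at $w(\tau)$. The mismatch is
$$\Delta=\frac1{2n}\sum_m\Big\|\sum_{m'\ne m}h_{mm'}\Big(X_{m'}^{(\tau_m)}-X_{m'}^{(\tau_{m'})}\Big)\Big\|^2.$$

Its mean tends to $c(\tau)$. So for each $\epsilon>0$, the event $\{\Delta\le c(\tau)+\epsilon\}$ has probability bounded away from zero. Since $E_l>0$, node $l$ outputs the wrong value $\Phi_l(\tau_l)$ with probability tending to one in this experiment. Its real error probability given $w(\tau)$ is therefore at least $e^{-n(c(\tau)+\epsilon)-O(\sqrt n)}$. The tuple $w(\tau)$ has the fixed probability $1/|\mathcal W|$, so $E_l\le c(\tau)$.

### B. Achievability

To *flood* data from a fixed finite set, use $L-1$ rounds. In each round the nodes transmit one at a time. Each sends everything it has learned as a single amplitude-modulated symbol, and its neighbors decode by rounding. By strong connectivity, every node learns all the data if no rounding error occurs.

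With symbol spacing $n^{1/4}$, flooding uses energy $O(\sqrt n)$ and errors are rare. With spacing $n$, it uses polynomial energy and errors have probability $e^{-\Omega(n^2)}$.

**Phase 1:** Flood the messages with spacing $n^{1/4}$. Node $l$ obtains a belief $\tau_l$. It keeps its own message and fills any missing entries arbitrarily.

**Phase 2:** All nodes transmit simultaneously, with node $l$ sending $\sqrt n\,x_l(\tau_l)$. Node $l$ raises a flag if its observation is farther than $\delta\sqrt n$ from $\sqrt n\sum_{m\ne l}h_{lm}x_m(\tau_l)$.

**Phase 3:** Flood the flags with spacing $n$, using silence for "no flag". If there is a flag, flood the messages again with spacing $n$ and replace the beliefs. Each node $l$ outputs $\Phi_l$ of its final belief.

Wrong beliefs and flags are rare, so node $l$ uses expected energy at most $nP_l+o(n)$.

Apart from rounding errors in Phase 3, node $l$ errs only if $\tau$ misleads it and no flag is raised. Given $\tau$, the absence of flags requires the Phase 2 noise at every node $m$ to have norm at least
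$$\sqrt n\Big(\Big\|\sum_{m'\ne m}h_{mm'}\big(x_{m'}(\tau_m)-x_{m'}(\tau_{m'})\big)\Big\|-\delta\Big).$$
These noises are independent of each other and of $\tau$. By (2), the event has exponent at least $c(\tau)-O(\delta)\ge E_l-O(\delta)$. Sum over the finitely many patterns, and let $\delta\to0$ slowly with $n$. ∎

## References

[1] V. Aggarwal and A. Sabharwal, "Power-controlled feedback and training for two-way MIMO channels," arXiv:0901.1288, 2009.

[2] Y.-H. Kim, A. Lapidoth and T. Weissman, "Error exponents for the Gaussian channel with active noisy feedback," *IEEE Trans. Inf. Theory*, vol. 57, 2011. Equation and section numbers refer to arXiv:0909.4203.

[3] K. Palacio-Baus and N. Devroye, "Achievable error exponents of one-way and two-way AWGN channels," arXiv:1901.06441, 2019.

[4] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback–I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

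[5] Y.-H. Kim, A. Lapidoth and T. Weissman, "The Gaussian channel with noisy feedback," *Proc. IEEE ISIT*, 2007.

[6] Y. Xiang and Y.-H. Kim, "Gaussian channel with noisy feedback and peak energy constraint," arXiv:1108.3571, 2011.

[7] M. V. Burnashev and H. Yamamoto, "On reliability function of Gaussian channel with noisy feedback: Zero transmission rate," arXiv:1208.2786, 2012.

[8] A. Ben-Yishai and O. Shayevitz, "Interactive schemes for the AWGN channel with noisy feedback," arXiv:1509.03085, 2015.

[9] A. J. Kramer, "Improving communication reliability by use of an intermittent feedback channel," *IEEE Trans. Inf. Theory*, vol. 15, 1969.

[10] H. M. H. Shalaby and A. Papamarcou, "Multiterminal detection with zero-rate data compression," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[11] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

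[12] E. A. Haroutunian, "Bounds for the exponent of the probability of error for a semicontinuous memoryless channel," *Probl. Inf. Transm.*, vol. 4, 1968.

[13] G. D. Forney, Jr., "Exponential error bounds for erasure, list, and decision feedback schemes," *IEEE Trans. Inf. Theory*, vol. 14, 1968.

[14] İ. E. Telatar and R. G. Gallager, "New exponential upper bounds to error and erasure probabilities," *Proc. IEEE ISIT*, 1994.

[15] Y. H. Ling and J. Scarlett, "Maxflow-based bounds for low-rate information propagation over noisy networks," arXiv:2304.02226, 2023.

[16] A. Sahai, S. C. Draper and M. Gastpar, "Boosting reliability over AWGN networks with average power constraints and noiseless feedback," *Proc. IEEE ISIT*, 2005.
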